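\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ddc}{dd^c}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmg}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
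\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Slopes of the tangent sheaf for arbitrary polarizations]{Slopes of the tangent sheaf of singular varieties\\ for arbitrary polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,D)$ be a projective log canonical pair and let $H$ be any polarization. We bound the volume of $K_X+D-tH$, for all $t\ge0$, in terms of the Harder-Narasimhan slopes of the logarithmic cotangent sheaf. The bound is sharp, and when $K_X+D$ is ample we find all the polarizations for which it is attained at $t=0$. The case where $H=K_X+D$ and $D$ is reduced is Guenancia's polystability theorem. We also prove a non-linear form of semistability which links that theorem to the Bogomolov-Sommese vanishing theorem.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Slopes}
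Let $X$ be a normal complex projective variety of dimension $n$, and let $H$ be a \emph{polarization}, by which we mean a nef and big $\Q$-Cartier divisor. A torsion-free sheaf on $X$ has a Harder-Narasimhan filtration with respect to $H$, and the slopes of the graded pieces measure how far the sheaf is from being semistable.

We study the logarithmic cotangent sheaf of a log canonical pair $(X,D)$. Here $D$ is an effective $\Q$-divisor, and the sheaf is taken in the orbifold sense if $D$ is not reduced, cf.\ \S\ref{sec:gen}. Let
\[\mu_1\le\dots\le\mu_n\]
be its Harder-Narasimhan slopes, repeated according to the ranks and multiplied by $n/H^n$. Their mean is $(K_X+D)\cdot H^{n-1}/H^n$, and they are all equal exactly when the logarithmic tangent sheaf is semistable.

\subsection*{The canonical polarization}
If $X$ is smooth and $K_X$ is ample, the K\"ahler-Einstein metric of Aubin and Yau \cite{Aub,Yau} makes $T_X$ polystable with respect to $K_X$. Enoki \cite{Eno} obtained semistability for canonical singularities. The first part of the main theorem of \cite{Gue} goes much further.

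\begin{thmg}[Guenancia]
If $(X,D)$ is log canonical, $D$ is reduced and $K_X+D$ is ample, then $T_X(-\log D)$ is polystable with respect to $K_X+D$.
\end{thmg}

Guenancia and Taji \cite{GT} extended the semistability to rational boundaries with $K_X+D$ nef and big. Polystability is also known for log smooth pairs with a K\"ahler-Einstein cone metric \cite{dB} and for K\"ahler-Einstein log Fano pairs \cite{DGP,Dai}. See \cite{Mul} for minimal varieties of intermediate Kodaira dimension.

In these polystability theorems the polarization is the class of the Einstein metric. Semistability fails for other polarizations, already on a product of two curves. What is known for every $H$ is a statement about signs: $\mu_1\ge0$ when $K_X+D$ is pseudo-effective. This is generic semipositivity, due to Miyaoka \cite{Miy} and Campana-P\u aun \cite{CP}.

\subsection*{Arbitrary polarizations}
Our main result is a sharp inequality which holds for every polarization and contains both the semistability and the semipositivity. No positivity is assumed on $K_X+D$. We write $x_+=\max(x,0)$.

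\begin{thma}
Let $(X,D)$ be a projective log canonical pair and $H$ a polarization. For every $t\ge0$,
\[\vol(K_X+D-tH)\le H^n\cdot\prod_{i=1}^n(\mu_i-t)_+ .\]
\end{thma}

Products of curves give equality for all $t$. The inequality is false for $t<0$, and false without log canonicity (Remark \ref{rem:opt}). On a log smooth pair it extends to all big classes $H$, hence to all curve classes in the interior of the movable cone (Theorem \ref{thm:big}).

When $K_X+D$ is big, the case $t=0$ inserts the slopes into the Khovanskii-Teissier inequality:
\begin{equation}\label{eq:KT}
\frac{(K_X+D)\cdot H^{n-1}}{H^n}=\frac{\mu_1+\dots+\mu_n}{n}\ \ge\ (\mu_1\cdots\mu_n)^{1/n}\ \ge\ \Big(\frac{\vol(K_X+D)}{H^n}\Big)^{1/n}.
\end{equation}
For $H=K_X+D$ both ends equal $1$, so all the slopes are equal. This is the semistability proved in \cite{Gue,GT}. Polystability is in turn a special case of the description of equality.

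\begin{thmb}
Assume moreover that $K_X+D$ is ample. Then $H^n\,\mu_1\cdots\mu_n=(K_X+D)^n$ if and only if the logarithmic tangent sheaf is a direct sum $\bigoplus G_j$ with $H\equiv-\sum\lambda_jc_1(G_j)$ for some $\lambda_j>0$. In that case the $G_j$ can be chosen $H$-stable and parallel for the K\"ahler-Einstein metric.

In particular the logarithmic tangent sheaf is polystable with respect to $K_X+D$, for any rational boundary $D$.
\end{thmb}

\subsection*{A non-linear form of semistability}
Let $M$ be the determinant of a subsheaf of rank $q$ of the cotangent sheaf. Semistability says that the logarithmic derivative of $\vol(K_X+D+tM)$ at $t=0$ is at most $q$. This is the first order part of a statement about the whole ray $t\ge0$.

\begin{thmc}
Let $(Y,\Delta)$ be a projective log smooth pair with coefficients in $[0,1]\cap\Q$. Let $M$ be the determinant of a saturated subsheaf of rank $q$ of its logarithmic cotangent sheaf. Then
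\[t\longmapsto(1+t)^{-q}\,\vol(K_Y+\Delta+tM)\]
is non-increasing on $[0,+\infty)$. In particular $\vol(K_Y+\Delta+tM)\le(1+t)^q\vol(K_Y+\Delta)$.
\end{thmc}

Products again give equality. As $t\to\infty$, the theorem is a quantitative form of the Bogomolov-Sommese bound $\kappa(M)\le q$. For instance, if $M$ and $K_Y+\Delta$ are nef, then $\binom nq M^q\cdot(K_Y+\Delta)^{n-q}\le(K_Y+\Delta)^n$. This is the analogue for arbitrary distributions of Kawamata's product formula for fibrations \cite{Kaw}. The version of Theorem C for filtrations with several steps remains open, cf.\ Remark \ref{rem:open}.

\subsection*{Organization of the paper}
\begin{itemize}
\item \S\ref{sec:tools}: We estimate the degree of a distribution from an upper bound on the Ricci curvature, and we solve the two equations used later.
\item \S\ref{sec:main}: We define the slopes, explain the idea of Theorem A, give an application and prove the theorem.
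\item \S\ref{sec:eq}: We prove Theorem B.
\item \S\ref{sec:more}: We extend Theorem A to big classes and prove Theorem C.
\end{itemize}

\section{Analytic tools}\label{sec:tools}

In this section $Y$ is a projective manifold of dimension $n$ with a fixed K\"ahler form $\om_0$. Real $(1,1)$-forms are written $\frac i{2\pi}\sum\alpha_{j\bar k}dz_j\wedge d\bar z_k$, and $\ddc=\frac i{2\pi}\partial\bar\partial$. When a K\"ahler metric $\om$ is understood, $\tr\alpha$ means $\tr_\om\alpha$, so that $\tr\alpha\cdot\om^n=n\,\alpha\wedge\om^{n-1}$. We write $\tr_F\alpha$ for the trace of the restriction of $\alpha$ to a subbundle $F\subset T_Y$. The letters $C,c$ denote positive constants.

Let $B=\sum b_iS_i$ be an effective $\R$-divisor with smooth components $S_i=(s_i=0)$. We fix hermitian metrics on the $\mathcal O(S_i)$, with curvature forms $\Theta_i$, and set
\[\Theta_B=\sum b_i\Theta_i,\quad|s_B|^2=\prod|s_i|^{2b_i},\quad \ell_{B,\ep}=\sum b_i\log(|s_i|^2+\ep^2),\quad\theta_{B,\ep}=\Theta_B+\ddc\ell_{B,\ep}.\]

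\subsection{The degree of a distribution}
A \emph{distribution} on a normal variety is a saturated subsheaf $F$ of the tangent sheaf. It need not be integrable. A prime divisor is \emph{invariant} if $F$ is tangent to it at its general point. For an effective divisor $\Delta$ we let $\Delta_F$ be the part of $\Delta$ supported on the non-invariant components, and we set
\[K_F=-c_1(F),\qquad K_{F,\Delta}=K_F+\Delta_F.\]
On $Y$, a distribution is a subbundle outside a set $W$ of codimension at least two. If $\II_F$ is its second fundamental form for a K\"ahler metric $\om$, the Chern-Weil formula \cite[V.8]{Kob} reads
\begin{equation}\label{eq:CW}
n\,K_F\cdot\{\om\}^{n-1}=\int_{Y\setminus W}\big(-\tr_F\Ric\om+|\II_F|^2\big)\,\om^n .
\end{equation}

A family of K\"ahler forms $\om_\ep=\om_1+\ddc\vp_\ep$ is \emph{tame} if $\om_1$ is a fixed K\"ahler form and the $\vp_\ep$ are uniformly bounded. Functions $g_\ep\ge0$ are \emph{negligible} if they are uniformly bounded and tend to $0$ with $\ep$, locally uniformly outside a proper Zariski closed set. The next lemma controls error terms in the manner of \cite{Eno,Gue,DGP}. Its last assertion will spare us the use of conic and cuspidal approximations.

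\begin{lemm}\label{lem:err}
Let $(\om_\ep)$ be a tame family in a class $A$.
\begin{enumerate}
\item[(i)] If $(g_\ep)$ is negligible, then $\int g_\ep\,\om_0\wedge\om_\ep^{n-1}\to0$.
\item[(ii)] Let $F$ be a distribution and $S$ a smooth prime divisor. All limit points of $\int\tr_F\theta_{S,\ep}\;\om_\ep^n$ lie in $[0,n\,S\cdot A^{n-1}]$. If $S$ is invariant, the integral tends to $0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Given a proper Zariski closed set $Z$, let $\rho=\log\sum|\tau_j|^2\le0$, where the $\tau_j$ are sections of a hermitian line bundle which cut out $Z$. Then $\ddc\rho\ge-C\om_0$. We may assume $\vp_\ep\ge0$. For every smooth closed $(1,1)$-form $T\ge0$,
\begin{equation}\label{eq:CLN}
\begin{split}
\int(-\rho)\,T\wedge(\om_\ep^{n-1}-\om_1^{n-1})&=\sum_{k=0}^{n-2}\int\vp_\ep(-\ddc\rho)\wedge T\wedge\om_\ep^k\wedge\om_1^{n-2-k}\\
&\le C\int T\wedge\om_0\wedge\om_1^{n-2}.
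\end{split}
\end{equation}
With $T=\om_0$, this shows that $\om_0\wedge\om_\ep^{n-1}$ has mass at most $C/R$ on $\{\rho<-R\}$. This proves (i).

For (ii), write $S=(s=0)$ and
\begin{equation}\label{eq:theta}
\theta_{S,\ep}=\beta_\ep+g_\ep\Theta_S,\qquad g_\ep=\frac{\ep^2}{|s|^2+\ep^2},\qquad\beta_\ep=\frac i{2\pi}\,\frac{\ep^2\,\nabla s\wedge\overline{\nabla s}}{(|s|^2+\ep^2)^2}\ge0 .
\end{equation}
By (i), the term $g_\ep\Theta_S$ contributes nothing in the limit. The first claim then follows from $0\le\tr_F\beta_\ep\le\tr\beta_\ep$.

Suppose that $S$ is invariant. The form $\nabla s|_F$ is smooth on $Y\setminus W$ and vanishes along $S$. On a compact subset of $Y\setminus W$ we therefore have $\beta_\ep|_F\le Cg_\ep\,\om_0|_F$, and (i) applies. It remains to see that $\beta_\ep\wedge\om_\ep^{n-1}$ has uniformly small mass near $W$. Take $Z=W$ and $T=\theta_{S,\ep}+C\om_0\ge\beta_\ep$ in \eqref{eq:CLN}. It is enough to bound $\int(-\rho)\,T\wedge\om_1^{n-1}$, and
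\[\int(-\rho)\,\ddc\ell_{S,\ep}\wedge\om_1^{n-1}=\int(-\ell_{S,\ep})\,\ddc\rho\wedge\om_1^{n-1}\le C+\int\big|\log|s|^2\big|\,(\ddc\rho+C\om_0)\wedge\om_1^{n-1}.\]
As $W$ has codimension at least two, the last measure is the image of a smooth form on a log resolution of the ideal $(\tau_j)$. So the last integral is finite.
\end{proof}

\begin{prop}\label{prop:slope}
Let $(\om_\ep)$ be a tame family in a class $A$, and let $\Delta$ be effective with smooth components. Assume that
\[-\Ric\om_\ep+\theta_{\Delta,\ep}\ge\alpha_\ep-(b+g_\ep)\,\om_0,\]
where the $\alpha_\ep\ge0$ are smooth forms, $b\ge0$ is a constant and $(g_\ep)$ is negligible. Then every distribution $F$ satisfies
\[n\,\big(K_{F,\Delta}+b\{\om_0\}\big)\cdot A^{n-1}\ge\limsup_{\ep\to0}\int\big(\tr_F\alpha_\ep+|\II_F|^2\big)\,\om_\ep^n .\]
\end{prop}

\begin{proof}
Insert the assumption in \eqref{eq:CW}, use $\tr_F\om_0\le\tr\om_0$, and apply Lemma \ref{lem:err} to $g_\ep$ and to each component of $\Delta$.
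\end{proof}

\subsection{A coupled equation}
The following system is a twisted form of the coupled K\"ahler-Einstein equation of Hultgren and Witt Nystr\"om \cite{HWN}. We give a proof because we need a uniform bound.

\begin{prop}\label{prop:coupled}
Let $\om_1,\eta_1$ be K\"ahler forms, $f>0$ a smooth function and $t\ge0$. There are K\"ahler forms $\om=\om_1+\ddc\vp$ and $\eta=\eta_1+\ddc\psi$ such that, with $u=\psi+t\vp$,
\begin{equation}\label{eq:coupled}
\frac{\om^n}{\int\om_1^n}=\frac{\eta^n}{\int\eta_1^n}=\frac{e^uf\,\om_0^n}{\int e^uf\,\om_0^n}.
\end{equation}
For any $p>1$, $\sup|\vp|$ has a bound which depends on $f$ only through $\|f\|_{L^p}$ and $\|\log f\|_{L^1}$.
\end{prop}

\begin{proof}
For any $u\in C^{4,\alpha}$, Yau's theorem gives unique solutions $\vp,\psi$ of \eqref{eq:coupled} with mean zero for $\om_0^n$. The map $\Phi(u)=\psi+t\vp$ is continuous and compact on $C^{4,\alpha}$. By the Leray-Schauder theorem it suffices to bound the solutions of $u=\tau\Phi(u)$ for $\tau\in[0,1]$.

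Such a $u$ is smooth, has mean zero, and satisfies $\ddc u\ge-\eta_1-t\om_1$. Hence $u\le C$. Jensen's inequality bounds $\int e^uf\om_0^n$ from below in terms of $\|\log f\|_{L^1}$. The right hand side of \eqref{eq:coupled} is thus bounded in $L^p$, and Ko\l odziej's estimate \cite{Kol} bounds $\vp$ and $\psi$ as claimed. Yau's Laplacian estimate \cite{Yau} only needs, in addition, a lower bound for $\ddc(u+\log f)$. So $\ddc\vp$ and $\ddc\psi$ are bounded in terms of $f$, and $u$ is bounded in $C^{1}$. The Evans-Krylov estimate with H\"older right hand side \cite{TWWY} and Schauder's estimates give the higher order bounds.
\end{proof}

\subsection{A Laplacian estimate}
This subsection is only used for Theorem C. Let $V$ be a hermitian holomorphic vector bundle with curvature $\Theta_V$, and let $\sigma$ be a nowhere vanishing holomorphic section of $\Omega_Y^q\otimes V$. Let $\om=(g_{j\bar k})$ be a K\"ahler metric and $\alpha$ a real $(1,1)$-form. In an orthonormal frame in which $\alpha$ is diagonal, with eigenvalues $\alpha_i$, set
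\[\tr_\sigma\alpha:=-\frac d{ds}\Big|_{s=0}\log|\sigma|^2_{\om+s\alpha}=\sum_{|I|=q}\Big(\sum_{i\in I}\alpha_i\Big)\frac{|\sigma_I|^2}{|\sigma|^2}.\]
We write this linear form as $\tr_\sigma\alpha=S^{k\bar l}\alpha_{k\bar l}$. We have $\tr_\sigma\om=q$, and $0\le\tr_\sigma\alpha\le\tr\alpha$ if $\alpha\ge0$. A nowhere vanishing holomorphic section $e$ of a hermitian bundle satisfies $\ddc\log|e|^2\ge-\la\Theta e,e\ra/|e|^2$. If $R$ is the curvature tensor of $\om$, this gives
\begin{equation}\label{eq:boch}
\partial_i\partial_{\bar j}\log|\sigma|^2_\om\ge S^{k\bar l}R_{i\bar jk\bar l}-\la\Theta_{V,i\bar j}\,\sigma,\sigma\ra/|\sigma|^2 .
\end{equation}

\begin{prop}\label{prop:pde}
Let $\om_1$ be a K\"ahler form, $h$ a smooth function and $t\ge0$. There is a K\"ahler form $\om=\om_1+\ddc\vp$ such that
\[\om^n=e^{\vp+h}\,|\sigma|_\om^{2t}\,\om_0^n .\]
It satisfies $C^{-1}|\sigma|_{\om_0}^{2t}\,\om_0\le\om\le C\om_0$, where $C$ depends on $\sigma$ only through upper bounds for $|\sigma|_{\om_0}$ and $|\vp|$.
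\end{prop}

\begin{proof}
The equation is $\mathcal F(\om)=\vp+h$, with $\mathcal F(\om)=\log(\om^n/\om_0^n)-t\log|\sigma|^2_\om$. The linearization of $\mathcal F$ is $\mathcal L\alpha=a^{k\bar l}\alpha_{k\bar l}$, where $a^{k\bar l}=g^{k\bar l}+tS^{k\bar l}$ lies between $g^{k\bar l}$ and $(1+t)g^{k\bar l}$. Moreover $\mathcal F$ is concave, because
\[|\sigma|^2_{\om+s\alpha}=\sum_I|\sigma_I|^2\prod_{i\in I}(1+s\alpha_i)^{-1}\]
is a sum of log-convex functions of $s$. We use the continuity method, joining $\mathcal F(\om_1)$ to $h$ by a segment. Openness holds as $\mathcal L\,\ddc-1$ is invertible, and the maximum principle bounds $\vp$. Once the stated bounds on $\om$ are known, \cite[Theorem 1.2]{TWWY} and Schauder's estimates give closedness.

Differentiating the equation and using \eqref{eq:boch}, we get the inequality of forms
\[\big(-a^{k\bar l}R_{i\bar jk\bar l}\big)_{i,j}\ \ge\ \ddc(\vp+h)-C\om_0\ \ge\ -C\om_0 .\]
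Write $\om_0=(\hat g_{i\bar j})$. The identity is a holomorphic section of $(\Omega^1_Y,\om_0)\otimes(T_Y,\om)$, with squared norm $\tr_{\om_0}\om$. Since $R_{k\bar li\bar j}=R_{i\bar jk\bar l}$ and $1/\tr_{\om_0}\om\le\tr_\om\om_0$, it follows that
\[\mathcal L\,\ddc\log\tr_{\om_0}\om\ \ge\ -\frac{\hat g^{i\bar j}a^{k\bar l}R_{i\bar jk\bar l}}{\tr_{\om_0}\om}-C\tr_\om\om_0\ \ge\ -C\tr_\om\om_0 .\]
Also $\mathcal L\,\ddc\vp\le n+tq-\tr_\om\om_1$. For $B$ large, we thus have $\tr_\om\om_0\le C$ at a maximum point of $\log\tr_{\om_0}\om-B\vp$. At that point $|\sigma|_\om\le C$, hence $\om^n\le C\om_0^n$, hence $\tr_{\om_0}\om\le C$. So $\om\le C\om_0$ everywhere. The equation then gives $\om^n\ge c\,|\sigma|^{2t}_{\om_0}\om_0^n$, and the lower bound follows.
\end{proof}

\section{Slopes of the logarithmic tangent sheaf}\label{sec:main}

\subsection{Generalities}\label{sec:gen}
A pair $(X,D)$ consists of a normal projective variety and an effective $\Q$-divisor such that $K_X+D$ is $\Q$-Cartier. If $\pi:Y\to X$ is a log resolution, $\Delta$ denotes the strict transform of $D$ plus the reduced exceptional divisor. If the pair is log canonical \cite{KM}, then $\Delta$ has coefficients in $[0,1]$, and $K_Y+\Delta-\pi^*(K_X+D)$ is effective and exceptional. We identify distributions on birational models, and we often omit $\pi^*$.

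If $D$ is reduced, $F\mapsto F\cap T_X(-\log D)$ is a bijection from distributions to saturated subsheaves of $T_X(-\log D)$. The image of $F$ has first Chern class $-K_{F,D}$. In general, take a finite Galois cover $g$ such that $g^*D$ is integral. The orbifold tangent sheaf \cite{CP,GT} is the reflexive subsheaf of $(g^*T_X)^{**}$ generated by $z_1^d\partial_1,\partial_2,\dots,\partial_n$ over a general point of a component $(z_1=0)$ of coefficient $d$. Distributions correspond in the same way to its Galois invariant saturated subsheaves, with first Chern class $-g^*K_{F,D}$. The Harder-Narasimhan filtration is Galois invariant, so we can work with distributions throughout.

\begin{defi}\label{def:slopes}
For a polarization $H$ and a distribution $F$, set
\[d_H(F)=n\,K_{F,D}\cdot H^{n-1}/H^n .\]
Let $p:[0,n]\to\R$ be the largest convex function with $p(\rk F)\le d_H(F)$ for all $F$. The \emph{slopes} of $(X,D)$ are the numbers $\mu_i=p(i)-p(i-1)$.
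\end{defi}

The numbers $d_H(F)$ form a discrete set which is bounded below. Call $r$ a \emph{vertex} if $r=n$ or $\mu_r<\mu_{r+1}$. At a vertex, $p(r)$ is the minimum of $d_H$ on distributions of rank $r$.

\begin{defi}
A distribution $G$ is \emph{$H$-stable} if $d_H(F)/\rk F>d_H(G)/\rk G$ for all distributions $0\ne F\subsetneq G$. A \emph{splitting} of the logarithmic tangent sheaf is a family of non-zero distributions $G_j$ such that $T_X=\bigoplus G_j$ at the generic point and $\sum K_{G_j,D}\sim_\Q K_X+D$.
\end{defi}

Comparing determinants, one sees that the $G_j$ form a splitting exactly when the logarithmic (or orbifold) tangent sheaf is the direct sum of the corresponding subsheaves. This sheaf is \emph{polystable} if all the $\mu_i$ are equal and there is a splitting into stable distributions.

\subsection{Statement of the result}
We restate Theorem A.

\begin{theo}\label{thm:main}
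Let $(X,D)$ be a projective log canonical pair, $H$ a polarization and $t\ge0$. If $K_X+D-tH$ is big, then $\mu_1>t$ and
\[\prod_{i=1}^n(\mu_i-t)\ge\frac{\vol(K_X+D-tH)}{H^n}.\]
\end{theo}

Here is the idea when $X$ is smooth, $K_X$ and $H$ are ample, $D=0$ and $t=0$. Let $\eta$ be the K\"ahler-Einstein metric, and choose $\om\in c_1(H)$ such that $\eta^n/\om^n$ is constant. This is the choice made in the analytic proof of the Khovanskii-Teissier inequality \cite[\S5]{Dem93}. It has a second consequence here, namely $\Ric\om=-\eta$. The eigenvalues of $-\Ric\om$ with respect to $\om$ therefore have constant product $K_X^n/H^n$, and by \eqref{eq:CW} they control the slopes. For $t>0$ the two metrics have to be found simultaneously.

\begin{rema}\label{rem:opt}
The statement is optimal in the following ways.

(a) Let $X=C_1\times\dots\times C_n$ be a product of curves with $k_i=\deg K_{C_i}>0$, and let $H$ be a sum of pull-backs of divisors of degrees $h_i>0$. The slopes are the $k_i/h_i$. Both sides of Theorem A equal $n!\prod(k_i-th_i)_+$. So equality occurs, for all $t$, with any prescribed positive rational slopes.

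(b) Let $X=\mathbb P(1,1,3)$, $D=0$ and $H=\mathcal O(1)$. Then $K_X=-5H$ and $\mathcal O(3)\subset T_X$, so $\mu_1\le-6$. The inequality fails for $-6\le t<-5$. After rescaling $H$, it fails at any given $t<0$.

(c) The cone in $\mathbb P^3$ over a smooth plane quintic is normal, has ample canonical divisor and carries a non-zero vector field. Thus $\mu_1\le0$, and log canonicity cannot be dropped.
\end{rema}

\subsection{An application to instability}
The spread of the slopes is bounded by the defect in the Khovanskii-Teissier inequality.

\begin{coro}
Let $(X,D)$ be log canonical with $K_X+D$ pseudo-effective. For every polarization $H$, we have $\mu_1\ge0$ and
\[\frac1n\big(\sqrt{\mu_n}-\sqrt{\mu_1}\big)^2\le\frac{(K_X+D)\cdot H^{n-1}}{H^n}-\Big(\frac{\vol(K_X+D)}{H^n}\Big)^{1/n}.\]
\end{coro}

The right hand side vanishes if $H=K_X+D$, and also if $K_X+D\equiv0$. For projective varieties this covers the semistability in both parts of \cite[Theorem A]{Gue}.

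\begin{proof}
Let $B$ be a general very ample divisor. Apply Theorem \ref{thm:main} to $(X,D+\ep B)$ and let $\ep\to0$. This gives $d_H(F)\ge0$ for all $F$, that is $\mu_1\ge0$. Now replace $\mu_1$ and $\mu_n$ by $\sqrt{\mu_1\mu_n}$. The product of the slopes does not change, and their sum drops by $(\sqrt{\mu_n}-\sqrt{\mu_1})^2$. We conclude as in \eqref{eq:KT}.
\end{proof}

\subsection{Proof of the Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $v=\vol(K_X+D-tH)/H^n>0$.

\medskip\noindent\textbf{Step 1. A linear inequality.}
We shall prove that, for all $\lambda_1\ge\dots\ge\lambda_n>\lambda_{n+1}=0$ and all distributions $F_1,\dots,F_n$ with $\rk F_r=r$,
\begin{equation}\label{eq:lin}
\sum_{r=1}^n(\lambda_r-\lambda_{r+1})\big(d_H(F_r)-rt\big)\ge n\,(\lambda_1\cdots\lambda_n\,v)^{1/n}.
\end{equation}
This implies the theorem. Indeed, suppose that $\lambda_r=\lambda_{r+1}$ whenever $r$ is not a vertex. Taking the infimum over the $F_r$ and summing by parts, we get
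\[\sum\lambda_i(\mu_i-t)\ge n\,(\lambda_1\cdots\lambda_nv)^{1/n}.\]
First take $\lambda_i=R$ if $\mu_i=\mu_1$, and $\lambda_i=1$ otherwise. Letting $R\to\infty$ shows that $\mu_1>t$. Then take $\lambda_i=1/(\mu_i-t)$.

\medskip\noindent\textbf{Step 2. Reduction to ample classes on a log smooth pair.}
By continuity we may assume that $t$ is rational. Fix $0<v'<v$. By Fujita's approximation theorem \cite[11.4]{Laz} and log canonicity, there is a log resolution $Y$ on which
\begin{equation}\label{eq:dec}
K_Y+\Delta\equiv tH+A+E,
\end{equation}
where $A$ is ample with $A^n/H^n>v'$, and $E\ge0$ is such that $\Delta+E$ has simple normal crossing support. By the projection formula, $d_H(F)$ can be computed on $(Y,\Delta)$.

For small $\delta>0$, replace $(H,\Delta,A)$ by $(H+\delta A,\,(1-\delta)\Delta,\,A-\delta\Delta-t\delta A)$. This preserves \eqref{eq:dec} and the ampleness of $A$. It changes $A^n/H^n$ and the $d_H(F_r)$ by $O(\delta)$. So we may assume that $H$ is ample and that $\Delta$ has coefficients $<1$, and it suffices to prove \eqref{eq:lin} with $A^n/H^n$ in place of $v$.

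\medskip\noindent\textbf{Step 3. Construction of the metrics.}
Choose K\"ahler forms $\om_1\in c_1(H)$ and $\eta_1\in c_1(A)$. By \eqref{eq:dec}, there is a smooth volume form $dV$ with $-\Ric dV=\eta_1+t\om_1+\Theta_E-\Theta_\Delta$. Define $f_\ep$ by
\[f_\ep\,\om_0^n=e^{\ell_{E,\ep}-\ell_{\Delta,\ep}}dV.\]
Since $f_\ep\le C|s_\Delta|^{-2}$, the $f_\ep$ are bounded in $L^p$ for some $p>1$. The $\log f_\ep$ are bounded in $L^1$. Let $(\om_\ep,\eta_\ep)$ be given by Proposition \ref{prop:coupled}. Then $(\om_\ep)$ is tame, and
\[\frac{\eta_\ep^n}{\om_\ep^n}=\frac{A^n}{H^n},\qquad-\Ric\om_\ep+\theta_{\Delta,\ep}=\eta_\ep+t\om_\ep+\theta_{E,\ep}.\]
By \eqref{eq:theta}, $\theta_{E,\ep}\ge-g_\ep\om_0$ with $(g_\ep)$ negligible. Proposition \ref{prop:slope} therefore gives
\begin{equation}\label{eq:deg}
d_H(F_r)-rt\ge\limsup_{\ep\to0}\frac1{H^n}\int\tr_{F_r}\eta_\ep\;\om_\ep^n,
\end{equation}
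where traces are taken with respect to $\om_\ep$.

\medskip\noindent\textbf{Step 4. The eigenvalues.}
Let $0<\gamma_1\le\dots\le\gamma_n$ be the eigenvalues of $\eta_\ep$ with respect to $\om_\ep$. The trace of $\eta_\ep$ on a subspace of dimension $r$ is at least $\gamma_1+\dots+\gamma_r$. Hence, almost everywhere,
\begin{equation}\label{eq:amgm}
\sum_r(\lambda_r-\lambda_{r+1})\tr_{F_r}\eta_\ep\ \ge\ \sum_i\lambda_i\gamma_i\ \ge\ n\Big(\prod_i\lambda_i\gamma_i\Big)^{1/n}.
\end{equation}
As $\prod\gamma_i=A^n/H^n$, the inequalities \eqref{eq:deg} and \eqref{eq:amgm} give \eqref{eq:lin}.
\end{proof}

\section{The case of equality}\label{sec:eq}

\subsection{The K\"ahler-Einstein metric}
In this section $(X,D)$ is log canonical and $K_X+D$ is ample. We fix a log resolution $\pi:Y\to X$ which is an isomorphism over the simple normal crossing locus. We write $P=\pi^*(K_X+D)$ and $K_Y+\Delta=P+E$, and we set $X^\circ=Y\setminus\Supp\Delta$. We use the following results.
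\begin{enumerate}
\item[(a)] There is a closed positive current $\eta\in c_1(P)$ with $\Ric\eta=-\eta+[\Delta-E]$, which is a K\"ahler metric of volume $P^n$ on $X^\circ$ \cite[Theorem C]{BG}. Fix a smooth volume form $dV$ and set $\theta_K=\Theta_\Delta-\Ric dV$. The equation then means that
\[\eta^n=e^\psi|s_\Delta|^{-2}dV,\qquad\theta_K+\ddc\psi=\eta+[E].\]
\item[(b)] Near a general point of a component $(z_1=0)$ of $D$ of coefficient $d$, $\eta$ is quasi-isometric to $|z_1|^{-2d}|dz_1|^2+\sum_{k>1}|dz_k|^2$. If $d=1$, the first term is divided by $\log^2|z_1|$. This is \cite[Theorem B]{GW}.
\item[(c)] In a nef and big class, a closed positive current of full non-pluripolar Monge-Amp\`ere mass is determined by its Monge-Amp\`ere measure \cite[Theorem A]{BEGZ}, and has zero Lelong numbers \cite[Theorem 1.1]{DDL1}. In particular it puts no mass on divisors.
\end{enumerate}

\subsection{A metric in the class of the polarization}
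We now need a limit metric which keeps track of the second fundamental forms.

\begin{prop}\label{prop:limit}
Let $H$ be a polarization. There is a closed positive current $\om\in c_1(\pi^*H)$ of full mass, which is a K\"ahler metric with $\om^n=(H^n/P^n)\,\eta^n$ on a dense Zariski open set $U\subset X^\circ$, such that every distribution $F$ satisfies
\begin{equation}\label{eq:limit}
d_H(F)\ge\frac1{H^n}\int_U\big(\tr_F\eta+|\II_F|^2\big)\,\om^n .
\end{equation}
Here $\tr_F$ and $\II_F$ refer to $\om$. If $H=K_X+D$, then $\om=\eta$.
\end{prop}

\begin{proof}
Let $\theta\in c_1(\pi^*H)$ be smooth. By Kodaira's lemma there is an effective $\Q$-divisor $Z$, whose support contains that of $\Delta$, such that $H-Z$ is ample. Set $U=Y\setminus\Supp Z$. For a suitable metric, $\chi=\log|s_Z|^2$ is negative and $\theta+\ddc\chi$ agrees on $U$ with a K\"ahler form on $Y$. We take this form as $\om_0$.

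\medskip\noindent\textbf{Step 1. Regularization.}
Let $\xi$ be a smooth convex function on $\R$, constant near $-\infty$, with $\xi(x)=x$ for $x\ge1$. For small $\delta,\ep>0$ set
\[\psi_{\delta,\ep}=\xi(\psi+\delta\chi+1/\ep)-1/\ep,\qquad\zeta_{\delta,\ep}=\xi'(\psi+\delta\chi+1/\ep)\in[0,1].\]
These functions are smooth on $Y$, because $\psi+\delta\chi$ tends to $-\infty$ along $Z$. By Yau's theorem there is a K\"ahler form $\om_{\delta,\ep}=\theta+\delta\om_0+\ddc\vp_{\delta,\ep}$, with $\sup\vp_{\delta,\ep}=0$, whose volume form is proportional to $e^{\psi_{\delta,\ep}-(1-\delta)\ell_{\Delta,\ep}}dV$. For fixed $\delta$ the densities are bounded in some $L^p$ with $p>1$, so this family is tame \cite{Kol}. Moreover
\[-\Ric\om_{\delta,\ep}+(1-\delta)\theta_{\Delta,\ep}=\theta_K+\ddc\psi_{\delta,\ep}-\delta\Theta_\Delta\ \ge\ \zeta_{\delta,\ep}\,\eta-C(\delta+1-\zeta_{\delta,\ep})\,\om_0,\]
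and $1-\zeta_{\delta,\ep}$ is negligible for fixed $\delta$. Given $F$, Proposition \ref{prop:slope} shows that, for $\ep$ small in terms of $\delta$,
\begin{equation}\label{eq:approx}
H^n\,d_H(F)+O(\delta)\ge\int\big(\zeta_{\delta,\ep}\tr_F\eta+|\II_F|^2\big)\,\om_{\delta,\ep}^n .
\end{equation}
Take $\delta_m\to0$, and then $\ep_m\to0$ fast enough. Write $\om_m,\vp_m$ for the corresponding objects. Then \eqref{eq:approx} holds along this sequence. By dominated convergence, $\om_m^n\to(H^n/P^n)\,\eta^n$ in $L^1$. The convergence also holds in $C^\infty_{\rm loc}(U)$.

\medskip\noindent\textbf{Step 2. The weak limit.}
Let $\vp$ be an $L^1$ limit point of $(\vp_m)$. Lower bounds on Monge-Amp\`ere measures by densities converging in $L^1$ pass to $L^1$ limits of potentials \cite[Lemma 2.8]{DDL2}. Apply this in the class of $\theta+\delta\om_0$ and let $\delta\to0$. We find that $\om:=\theta+\ddc\vp$ satisfies $\la\om^n\ra\ge(H^n/P^n)\,\eta^n$. Equality holds, because the mass is at most $H^n$.

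By (c), $\om$ does not depend on the sequence, hence not on $F$, and $\om=\eta$ if $H=K_X+D$. Also $\vp_m\to\vp$, and $\vp$ has zero Lelong numbers. By \cite[Theorem 0.2]{DK}, the integrals $\int e^{-N\vp_m}\om_0^n$ are therefore bounded for each $N>0$.

\medskip\noindent\textbf{Step 3. Smooth convergence on $U$.}
We first prove a lower bound of the type found in \cite{DL}, by comparison with an auxiliary equation. Choose $N$ such that $\om_m^n\le Ce^{-N\chi}\om_0^n$ for all $m$. Solve
\[(\om_0+\ddc w_m)^n=a_me^{-N\vp_m}\om_0^n,\qquad\sup w_m=0,\]
where $a_m$ is the normalizing constant. By Step 2 and \cite{Kol}, we have $c\le a_m\le1$ and $|w_m|\le C$. The function $\vp_m-\chi-w_m$ attains its minimum at a point of $U$. There $\om_m\ge\om_0+\ddc w_m$, so $Ce^{-N\chi}\ge c\,e^{-N\vp_m}$. It follows that $\vp_m\ge\chi-C$ on $Y$.

Next write $\om_m^n=e^{\psi^+-\psi^-}\om_0^n$ with $\psi^-=(1-\delta_m)\ell_{\Delta,\ep_m}$. Uniformly in $m$, we have $\psi^+\le C$ and $\ddc\psi^\pm\ge-C\om_0$. P\u aun's form of the Aubin-Yau inequality \cite{Pau} gives
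\[\tr_{\om_m}\ddc\big(\log\tr_{\om_0}\om_m+\psi^-\big)\ge-C\tr_{\om_m}\om_0 .\]
On $U$ we also have $\tr_{\om_m}\ddc(\vp_m-\chi)\le n-\tr_{\om_m}\om_0$. For $B$ large, consider
\[Q=\log\tr_{\om_0}\om_m+\psi^--B(\vp_m-\chi).\]
It attains its maximum at a point of $U$, where $\tr_{\om_m}\om_0\le C$. At that point $\tr_{\om_0}\om_m\le Ce^{\psi^+-\psi^-}$, so $Q\le C$ there, and hence everywhere.

Thus $\om_m$ is uniformly equivalent to $\om_0$ on compact subsets of $U$. By the Evans-Krylov and Schauder estimates, $\om_m\to\om$ in $C^\infty_{\rm loc}(U)$. Fatou's lemma applied to \eqref{eq:approx} gives \eqref{eq:limit}.
\end{proof}

\subsection{Parallel splittings}
The orthogonal projection onto a parallel subbundle is holomorphic and bounded. So a subbundle which is $\eta$-parallel on a dense Zariski open subset of $X^\circ$ extends to a parallel subbundle on $X^\circ$.

\begin{lemm}\label{lem:par}
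Let $T_{X^\circ}=\bigoplus G_j$ be an $\eta$-orthogonal decomposition into parallel subbundles, and let $\eta=\sum\eta_j$ be the corresponding decomposition of the metric.
\begin{enumerate}
\item[(i)] The $G_j$ extend to distributions which form a splitting.
\item[(ii)] The extension of $\eta_j$ by zero is a closed positive current on $Y$. Its class $A_j$ is nef, and differs from $K_{G_j,\Delta}$ by a combination of exceptional divisors. Moreover $\sum A_j=P$, and
\[A_{j_1}\cdots A_{j_n}=\int_{X^\circ}\eta_{j_1}\wedge\dots\wedge\eta_{j_n}\quad\text{for all }j_1,\dots,j_n.\]
\end{enumerate}
\end{lemm}

\begin{proof}
By (b), the projections onto the $G_j$ have polynomial growth at the general points of $D$. They are therefore meromorphic outside a set of codimension two in $X$, hence rational. So the $G_j$ extend to distributions.

Work near a general point of a component $(z_1=0)$ of $D$ of coefficient $d$. Let $\sigma_j$ be a generator of $\det G_j$, and let $m_j\in\{0,d\}$ be the coefficient of this component in $D_{G_j}$. The component is invariant exactly when the coefficients of $\sigma_j$ involving $\partial_1$ vanish on it. So (b) shows that
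\[v_j:=\log|\sigma_j|^2_\eta+m_j\log|z_1|^2\]
is bounded above and is $O(\log\log|z_1|^{-1})$. By orthogonality $|\bigwedge_j\sigma_j|_\eta=\prod_j|\sigma_j|_\eta$. Hence $\bigwedge_j\sigma_j$ vanishes to order $d-\sum m_j$ along $(z_1=0)$. It has no zero on $X^\circ$. Therefore $\sum K_{G_j}-K_X\sim D-\sum D_{G_j}$, which is (i).

The form $\eta_j$ is parallel, hence closed, and $0\le\eta_j\le\eta$. Its extension by zero is closed by the Skoda-El Mir theorem. By (c), $\sum\eta_j=\eta$ as currents on $Y$, and all these currents have zero Lelong numbers. So $\sum A_j=P$, and $A_j$ is nef by \cite{Dem92}.

The metric $\eta$ is locally a product of K\"ahler-Einstein metrics, so the curvature of $\det G_j^*$ on $X^\circ$ is $\eta_j$. The weight $v_j$ extends as a plurisubharmonic function across $(z_1=0)$, with no mass there. Thus $\eta_j$ represents $c_1(K_{G_j,\Delta})$ outside the exceptional divisor and a set of codimension two. This proves the claim on $A_j-K_{G_j,\Delta}$.

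Finally, each integral in (ii) is at most the corresponding intersection number, since the classes are nef \cite[\S1]{BEGZ}. The sum over all indices is $P^n$ on both sides, so all these inequalities are equalities.
\end{proof}

\subsection{The result}
For Weil $\R$-divisors on $X$, we write $B\equiv B'$ if $B-B'$ is the push-forward of a numerically trivial $\R$-divisor on $Y$. The precise form of Theorem B is as follows.

\begin{theo}
Let $(X,D)$ be a log canonical pair with $K_X+D$ ample, and let $H$ be a polarization. The following are equivalent:
\begin{enumerate}
\item[(i)] $H^n\,\mu_1\cdots\mu_n=(K_X+D)^n$;
\item[(ii)] there are a splitting $(G_j)$ and numbers $\lambda_j>0$ such that $H\equiv\sum\lambda_jK_{G_j,D}$.
\end{enumerate}
In that case the $G_j$ can be chosen $\eta$-parallel and $H$-stable. In particular the logarithmic tangent sheaf is polystable with respect to $K_X+D$.
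\end{theo}

\begin{proof}
Assume (i). Let $\om$ be given by Proposition \ref{prop:limit}, and let $\gamma_1\le\dots\le\gamma_n$ be the eigenvalues of $\eta$ with respect to $\om$ on $U$. Then $\prod\gamma_i=\prod\mu_i$. For each vertex $r$, choose $F_r$ of rank $r$ with $d_H(F_r)=p(r)$. Put $b_r=\mu_r^{-1}-\mu_{r+1}^{-1}>0$, with $\mu_{n+1}^{-1}=0$. Summing over the vertices, and arguing as in \eqref{eq:amgm}, we get
\[n=\sum_rb_r\,d_H(F_r)\ \ge\ \frac1{H^n}\int_U\Big(\sum_i\frac{\gamma_i}{\mu_i}+\sum_rb_r|\II_{F_r}|^2\Big)\om^n\ \ge\ n .\]
So equality holds everywhere. This means that $\gamma_i=\mu_i$ on $U$, that $F_r$ is the sum of the eigenspaces of $\gamma_1,\dots,\gamma_r$, and that $F_r$ is $\om$-parallel. Hence the eigenspaces of $\eta$ are $\om$-parallel, with constant eigenvalues. So $\eta$ is $\om$-parallel, and the two metrics have the same Levi-Civita connection.

Decompose the eigenspaces orthogonally into irreducible parallel subbundles $G_j$, of ranks $r_j$. Let $1/\lambda_j$ be the eigenvalue on $G_j$. By Lemma \ref{lem:par} the $G_j$ form a splitting. We have $\om=\sum\lambda_j\eta_j$ on $U$, hence on $Y$ by (c). So $\pi^*H=\sum\lambda_jA_j$ in cohomology, which gives (ii).

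By \eqref{eq:limit}, every distribution $F\subset G_j$ satisfies $d_H(F)\ge\rk F/\lambda_j$, with equality only if $F$ is parallel. Equality does hold for $F=G_j$, because $\sum d_H(G_j)=\sum\mu_i=\sum r_j/\lambda_j$. As $G_j$ is irreducible, it is $H$-stable. For $H=K_X+D$, \eqref{eq:KT} shows that (i) holds and that all the $\mu_i$ equal $1$. This gives polystability.

\medskip
Assume now (ii), and let $r_j=\rk G_j$. We have $\sum d_P(G_j)=n=\sum r_j$. By \eqref{eq:limit} for the polarization $K_X+D$, each $G_j$ is $\eta$-parallel.

The $G_j$ are orthogonal. Indeed, let $x\in G_i$ and $y\in G_j$ with $i\ne j$, and recall that $R(x,\bar y)z=R(z,\bar y)x$. This vector always lies in $G_i$. It also lies in $G_j$ if $z$ does, so $R(x,\bar y)$ vanishes on $G_j$. The adjoint $R(y,\bar x)$ takes values in $G_j$, so $R(x,\bar y)$ vanishes on $G_j^\perp$ too. Taking the trace gives $\eta(x,\bar y)=-\Ric(x,\bar y)=0$.

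So Lemma \ref{lem:par} applies. The classes $A_j$ are nef with sum $P$, hence vanish on the curves contracted by $\pi$. The class $\pi^*H-\sum\lambda_jA_j$ is a combination of exceptional divisors, so it is zero by the negativity lemma \cite[3.39]{KM}. Computing intersection numbers as in Lemma \ref{lem:par}, we get
\[H^n=P^n\prod\lambda_j^{r_j},\qquad d_H(G_j)=r_j/\lambda_j .\]
Order the $G_j$ so that $1/\lambda_j$ increases, and test $p$ on their partial sums. We see that $(\mu_i)$ majorizes the sequence in which $1/\lambda_j$ is repeated $r_j$ times. The $\mu_i$ are positive and the logarithm is concave, so $\prod\mu_i\le\prod\lambda_j^{-r_j}=P^n/H^n$. Theorem \ref{thm:main} gives the opposite inequality.
\end{proof}

\section{Big classes and non-linear semistability}\label{sec:more}

In this section $(Y,\Delta)$ is a projective log smooth pair with coefficients in $[0,1]\cap\Q$. The volume is $C^1$ on the big cone, and its differential at $L$ is $n\la L^{n-1}\ra$, where $\la L^{n-1}\ra$ is the positive intersection product \cite[Theorem A]{BFJ}. For a big $\R$-divisor $L$, we define slopes $\mu_i$ as in Definition \ref{def:slopes}, using
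\[d_L(F)=n\,K_{F,\Delta}\cdot\la L^{n-1}\ra/\vol(L).\]
Every class in the interior of the movable cone of curves has the form $\la L^{n-1}\ra$ \cite{LX}.

\begin{theo}\label{thm:big}
For every big $\R$-divisor $L$ and every $t\ge0$,
\[\vol(K_Y+\Delta-tL)\le\vol(L)\prod_{i=1}^n(\mu_i-t)_+ .\]
\end{theo}

Let $F$ be a distribution of corank $q$, and set $\Delta^{\rm inv}=\Delta-\Delta_F$. The annihilator of $F$ in the logarithmic cotangent sheaf has determinant
\[M=K_Y+\Delta-K_{F,\Delta}=M_0+\Delta^{\rm inv},\qquad M_0=K_Y-K_F .\]
In this notation Theorem C reads as follows.

\begin{theo}\label{thm:nl}
The function $t\mapsto(1+t)^{-q}\vol(K_Y+\Delta+tM)$ is non-increasing on $[0,+\infty)$.
\end{theo}

The distribution $F$ is the kernel of a twisted form $\sigma\in H^0(Y,\Omega_Y^q\otimes M_0^{-1})$, which does not vanish outside $W$. Write locally $\sigma=\sum\sigma_Idz_I$, in coordinates adapted to $\Delta$. If $(z_i=0)$ is invariant, then $dz_i\wedge\sigma$ vanishes on it. In other words,
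\begin{equation}\label{eq:div}
z_i\ \text{divides}\ \sigma_I\quad\text{whenever $(z_i=0)$ is invariant and $i\notin I$.}
\end{equation}

\subsection{Approximation of big classes}
Both theorems are proved by passing to higher models. We first control the resulting error.

\begin{lemm}\label{lem:pull}
Let $f:Y'\to Y$ be a log resolution of $(Y,\Delta)$. Let $\Delta'$ be the strict transform of $\Delta$ plus the reduced exceptional divisor, and let $M'=K_{Y'}+\Delta'-K_{F,\Delta'}$. There is a constant $C$, independent of $f$, such that
\[0\le K_{Y'}+\Delta'-f^*(K_Y+\Delta)\le2K_{Y'/Y},\qquad0\le M'-f^*M\le CK_{Y'/Y}.\]
\end{lemm}

\begin{proof}
Both differences are exceptional. Let $S$ be an exceptional prime divisor, and let $k\ge1$ be its coefficient in $K_{Y'/Y}$. The first claim follows from log canonicity and from $k+1\le2k$.

Put $\iota=1$ if $S$ is invariant, and $\iota=0$ otherwise. The coefficient of $S$ in $M'-f^*M$ is
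\[\ord_S(f^*\sigma)+\iota-\ord_S(f^*\Delta^{\rm inv}).\]
By \eqref{eq:div}, dividing $\sigma$ by an equation of $\Supp\Delta^{\rm inv}$ gives a logarithmic form. Its pull-back is logarithmic. So it has at most a simple pole along $S$, and none unless $S$ is invariant. The coefficient is therefore non-negative.

On the other hand $\sigma\wedge dz_{I^c}=\pm\sigma_I\,dz_1\wedge\dots\wedge dz_n$, so $\ord_S(f^*\sigma)\le k+\min_I\ord_S\sigma_I$. This minimum is at most $(k+1)/c$, where $c>0$ is the log canonical threshold of the ideal $(\sigma_I)$.
\end{proof}

Let $L$ be a big $\Q$-divisor. A \emph{Fujita sequence} for $L$ consists of birational morphisms $f_m:Y_m\to Y$ from projective manifolds, and nef $\Q$-divisors $H_m$ on $Y_m$, such that $f_m^*L-H_m$ is effective and $H_m^n\to\vol(L)$. For any such sequence and any divisor $B$ on $Y$,
\begin{equation}\label{eq:fuj}
f_m^*B\cdot H_m^{n-1}\to B\cdot\la L^{n-1}\ra,\qquad(f_m^*L-H_m)\cdot H_m^{n-1}\to0 .
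\end{equation}
Indeed, by \cite[Corollary 3.4]{BFJ} we have $\vol(L+sB)\ge H_m^n+ns\,f_m^*B\cdot H_m^{n-1}-Cs^2$ for $|s|\le1$, with $C$ independent of $m$. Using both signs of $s$ gives the first limit. The second is the case $B=L$.

We need a sequence along which $K_{Y_m/Y}$ is also negligible. Its existence was conjectured by Li \cite{Li} and proved by Trusiani \cite{Tru}. For completeness we include a short argument based on \cite{BCHM}.

\begin{lemm}\label{lem:special}
There is a Fujita sequence for $L$ such that $K_{Y_m/Y}\cdot H_m^{n-1}\to0$. We can arrange that $H_m$ is ample, and that $f_m^*L-H_m$, $f_m^*\Delta$ and the exceptional locus together have simple normal crossing support.
\end{lemm}

\begin{proof}
Fix an ample divisor $G$ such that $G-K_Y$ is ample, and let $\delta>0$ be small and rational. Take a term $(f:Y'\to Y,H')$ far enough in a Fujita sequence for $L-\delta G$, and set $A=H'+\delta f^*G$. Then $f^*L-A$ is effective. By \eqref{eq:fuj} and the $C^1$ regularity of the volume,
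\[A^n\ge H'^n+n\delta\,f^*G\cdot H'^{\,n-1}\ge\vol(L)-o(\delta).\]
For $0\le s\le\delta$, the volume of $N_s=A+sK_{Y'/Y}$ lies between $A^n$ and $\vol(L)$, because $K_{Y'/Y}$ is effective and exceptional. By the mean value theorem, there is a rational $s\in(0,\delta)$ with $K_{Y'/Y}\cdot\la N_s^{n-1}\ra=o(1)$ as $\delta\to0$.

The divisor $N_s/s-K_{Y'}$ is nef and big, so it is $\Q$-linearly equivalent to a big klt boundary. By \cite{BCHM}, $N_s$ has a minimal model $Y'\dashrightarrow Y_{\min}$. On a common resolution $Y''$, with $g:Y''\to Y'$, we get $g^*N_s=H+R$. Here $H$ is pulled back from a nef divisor on $Y_{\min}$, $H^n=\vol(N_s)$, and $R\ge0$. The divisor $K_{Y''/Y'}$ is exceptional over $Y_{\min}$. So, by \eqref{eq:fuj} for a constant sequence,
\[K_{Y''/Y}\cdot H^{n-1}=g^*K_{Y'/Y}\cdot H^{n-1}=K_{Y'/Y}\cdot\la N_s^{n-1}\ra=o(1).\]
The divisor $g^*f^*L-H$ is anti-nef over $Y$ and has effective push-forward. It is effective by the negativity lemma. Letting $\delta\to0$ gives the sequence.

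For the last assertion, perturb $H$ using Kodaira's lemma, take a further log resolution, and subtract a small exceptional divisor. This changes the intersection numbers arbitrarily little.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:big}]
We may assume that $K_Y+\Delta-tL$ is big. By Step 1 of the proof of Theorem \ref{thm:main}, it is enough to prove \eqref{eq:lin} for $d_L$ and $v=\vol(K_Y+\Delta-tL)/\vol(L)$. By continuity we may take $L$ rational. Apply \eqref{eq:lin} on $(Y_m,\Delta_m)$ with the polarization $H_m$ of Lemma \ref{lem:special}, where $\Delta_m$ is as in Lemma \ref{lem:pull}. We have $\vol(K_{Y_m}+\Delta_m-tH_m)\ge\vol(K_Y+\Delta-tL)$. By \eqref{eq:fuj} and Lemma \ref{lem:pull}, $d_{H_m}(F)\to d_L(F)$ for every $F$. So \eqref{eq:lin} passes to the limit.
\end{proof}

\subsection{The differential inequality}

\begin{prop}\label{prop:diff}
Let $t>0$, and assume that $K_Y+\Delta+tM\equiv A+E$, with $A$ ample and $E$ effective with smooth components. Then
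\[n(1+t)\,M\cdot A^{n-1}\le q\,A^n+n\,E\cdot A^{n-1}.\]
\end{prop}

\begin{proof}
Replacing $\Delta$ by $(1-\delta)\Delta$ and changing $A$ accordingly, we may assume that the coefficients $d_i$ of $\Delta$ are $<1$.

\medskip\noindent\textbf{Step 1. The metrics.}
Fix a hermitian metric on $M_0$, with curvature $\Theta_0$. Give $V=M_0^{-1}\oplus\Lambda^qT_Y$ the direct sum metric, using $\om_0$ on the second summand. For $0<\kappa\le\ep^n\le1$, the section $\sigma_\kappa=(\sigma,\kappa\,\mathrm{id})$ of $\Omega_Y^q\otimes V$ vanishes nowhere.

Set $\Gamma=\Delta+t\Delta^{\rm inv}$. Choose a K\"ahler form $\om_1\in c_1(A)$ and a volume form $dV$ with $-\Ric dV=\om_1+\Theta_E-\Theta_\Gamma-t\Theta_0$. By Proposition \ref{prop:pde} there is a K\"ahler form $\om=\om_1+\ddc\vp$ such that
\begin{equation}\label{eq:nl}
\om^n=e^{\vp+\ell_{E,\ep}-\ell_{\Gamma,\ep}}\,|\sigma_\kappa|_\om^{2t}\,dV .
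\end{equation}
The form $\Xi=\Theta_0-\ddc\log|\sigma_\kappa|^2_\om$ represents $c_1(M_0)$, and
\begin{equation}\label{eq:nlric}
\om=-\Ric\om+t\,\Xi+\theta_{\Gamma,\ep}-\theta_{E,\ep}.
\end{equation}

\medskip\noindent\textbf{Step 2. The potential is bounded independently of $\ep$ and $\kappa$.}
Let $\underline\vp=c\sum(|s_i|^2+\ep^2)^{1-d_i}$, where the sum is over the components of $\Delta$. We have
\[\ddc(|s_i|^2+\ep^2)^{1-d_i}\ge(1-d_i)^2\,\frac i{2\pi}\frac{\nabla s_i\wedge\overline{\nabla s_i}}{(|s_i|^2+\ep^2)^{d_i}}-C\om_0 .\]
For $c$ small, $\om_1+\ddc\underline\vp$ therefore dominates a fixed multiple of $\sum(|z_i|^2+\ep^2)^{-d_i}|dz_i|^2$ in adapted coordinates. Here $d_i=0$ for the coordinates which do not define a component of $\Delta$. The same holds for $\om$ at a minimum point of $\vp-\underline\vp$. At that point
\[\om^n\ge c\,e^{-\ell_{\Delta,\ep}}dV,\qquad|\sigma_\kappa|^2_\om\le Ce^{\ell_{\Delta^{\rm inv},\ep}},\]
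where the second bound uses \eqref{eq:div} and $\kappa\le\ep^n$. By \eqref{eq:nl}, $\vp\ge-C$ at that point, hence on $Y$.

For the upper bound, fix a closed ball disjoint from $W$, $\Delta$ and $E$. The integral $\int\om\wedge\om_0^{n-1}$ is fixed, so $\om\le C\om_0$ on at least half of the ball. On that set \eqref{eq:nl} gives $\vp\le C$. As $\vp$ is $\om_1$-plurisubharmonic, $\sup\vp-\vp$ is bounded in $L^1$. Hence $\sup\vp\le C$.

\medskip\noindent\textbf{Step 3. The choice of $\kappa$.}
Let $w=\kappa^2|\mathrm{id}|^2_\om/|\sigma_\kappa|^2_\om\in[0,1]$. For fixed $\ep$, Proposition \ref{prop:pde} and Step 2 give
\[C_\ep^{-1}|\sigma|_{\om_0}^{2t}\,\om_0\le\om\le C_\ep\,\om_0\]
independently of $\kappa$. So $w\to0$ on $Y\setminus W$ as $\kappa\to0$. By dominated convergence we can choose $\kappa=\kappa(\ep)$ such that
\begin{equation}\label{eq:w}
\int w\,\tr\om_0\;\om^n\le\ep^3 .
\end{equation}
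We now have a tame family $\om=\om_\ep$. Write $\tr'$ for $\tr_{\sigma_\kappa}$. Since $\sigma$ is decomposable with kernel $F$, every real $(1,1)$-form $\alpha$ satisfies, on $Y\setminus W$,
\begin{equation}\label{eq:trs}
\tr'\alpha=\tr\alpha-\tr_F\alpha+O\big(w\,|\alpha|_{\om_0}\tr\om_0\big).
\end{equation}

\medskip\noindent\textbf{Step 4. Two Bochner formulas.}
On the first summand of $V$ we have $\Theta_V=-\Theta_0$. Taking the trace of \eqref{eq:boch} therefore gives
\begin{equation}\label{eq:B1}
\tr\Xi\le-\tr'\Ric\om+Cw\tr\om_0 .
\end{equation}
The second formula is the one behind Demailly's integrability theorem \cite{Dem02}. Divide the metric of $V$ by $|\sigma_\kappa|^2_\om$, so that $\sigma_\kappa$ has length one. The new curvature is $\Theta'=-\Xi\otimes\mathrm{Id}_V$, up to a fixed smooth term acting on the second summand. As $\sigma_\kappa$ is a holomorphic $(q,0)$-form, the Bochner-Kodaira-Nakano identity gives $\int\la[\Theta',\Lambda]\sigma_\kappa,\sigma_\kappa\ra\,\om^n\le0$. For a scalar form $\alpha$ we have $\la[\alpha,\Lambda]\sigma_\kappa,\sigma_\kappa\ra=\tr'\alpha-\tr\alpha$. Hence
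\begin{equation}\label{eq:B2}
\int\tr\Xi\;\om^n\le\int\big(\tr'\Xi+Cw\tr\om_0\big)\,\om^n .
\end{equation}

Apply $\tr'$ to \eqref{eq:nlric} and integrate. We have $\tr'\om=q$, and the forms $\theta_{\Gamma,\ep},\theta_{E,\ep}$ have $\om_0$-norm $O(\ep^{-2})$. So \eqref{eq:w}--\eqref{eq:B2} give
\[q\,A^n\ge n(1+t)\,M_0\cdot A^{n-1}+\int(\tr-\tr_F)(\theta_{\Gamma,\ep}-\theta_{E,\ep})\,\om^n-O(\ep).\]
Recall that $\Gamma=\Delta_F+(1+t)\Delta^{\rm inv}$. By Lemma \ref{lem:err}(ii), the lower limit of the last integral is at least $n(1+t)\Delta^{\rm inv}\cdot A^{n-1}-nE\cdot A^{n-1}$. Since $M=M_0+\Delta^{\rm inv}$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nl}]
Let $t>0$ be a rational number such that $L_t=K_Y+\Delta+tM$ is big. Take the sequence of Lemma \ref{lem:special} for $L_t$, and define $\Delta_m,M_m$ on $Y_m$ as in Lemma \ref{lem:pull}. Write
\[K_{Y_m}+\Delta_m+tM_m=H_m+E_m .\]
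By these two lemmas and \eqref{eq:fuj}, $E_m$ is effective with smooth components, and $E_m\cdot H_m^{n-1}\to0$. Apply Proposition \ref{prop:diff} on $Y_m$, use $M_m\ge f_m^*M$, and let $m\to\infty$. We obtain
\[(1+t)\,\frac d{dt}\vol(L_t)=n(1+t)\,M\cdot\la L_t^{n-1}\ra\le q\vol(L_t).\]
By continuity this holds for every real $t>0$ such that $L_t$ is big. The function $(1+t)^{-q}\vol(L_t)$ is continuous and non-negative, and its derivative is non-positive wherever the function is positive. It is therefore non-increasing.
\end{proof}

\begin{rema}\label{rem:open}
Two questions are not settled here. First, we have described the equality case of Theorem A only for $t=0$ and $K_X+D$ ample. Second, let $Q_1,\dots,Q_k$ be the graded pieces of an increasing filtration of the logarithmic cotangent sheaf, and let $a_1\ge\dots\ge a_k>0$. One may ask whether
\[\vol\Big(\sum a_ic_1(Q_i)\Big)\le\prod a_i^{\rk Q_i}\cdot\vol(K_Y+\Delta).\]
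Theorem C gives the case $k=2$. We do not know the answer for $k\ge3$.
\end{rema}

\end{document}
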